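\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{\textsc{Proposition}}[section]
\newtheorem{thm}[prop]{\textsc{Theorem}}
\newtheorem{lemma}[prop]{\textsc{Lemma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\title[Free groups of boundary string links]{The concordance group of boundary string links contains a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that for every $m\ge2$ the concordance group of boundary string links on $m$ strands contains a nonabelian free group, and that so does each term of its solvable filtration.
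\end{abstract}

\section{Introduction}\label{intro}
Fix points $x_1,\dots,x_m$ in the interior of $D^2$. An \emph{$m$-string link} consists of $m$ disjoint arcs properly embedded in $D^2\times I$, the $i$-th of which joins $(x_i,0)$ to $(x_i,1)$. Concordance classes of string links form a group $\C(m)$, in which the product is given by stacking and the inverse by reflection in $D^2\times\{1/2\}$ \cite{ledimet}. A string link is a \emph{boundary string link} if its group has a homomorphism to the free group $\Pi_m=\pi_1(D^2\setminus\{x_1,\dots,x_m\})$ which restricts to the identity at both ends. The classes of boundary string links form a subgroup $\B(m)$ of $\C(m)$, on which all Milnor invariants vanish.

For $m\geq3$ the group $\C(m)$ is not abelian, since it contains the pure braid group \cite{ledimet}. The case $m=2$ is more delicate. An argument of Miyazaki \cite{miyazaki} for $\theta$-curves, based on Casson--Gordon invariants, depends on a result whose proof has a gap \cite{friedl}. Meilhan and Yasuhara \cite{meilhan_yasuhara} proved that $\C(2)$ is not abelian. Di Prisa \cite{diprisa} proved the same for $\theta$-curves and for strongly invertible knots, by closing up a commutator to a pretzel link which is known not to be slice \cite{akpr}. Di Prisa and Framba \cite{diprisa_framba} then used Milnor invariants to show that $\C(2)$ is not solvable.

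It is natural to ask whether any noncommutativity is left once the Milnor invariants vanish, and in particular whether $\B(m)$ is abelian. Harvey \cite{harvey} and Cha \cite{cha} showed that $\B(m)$, and the terms of its solvable filtration \cite{cot}, have abelianization of infinite rank. However, their invariants are additive, as is the Seifert form, so they vanish on commutators. We know of no complete proof that $\B(m)$ is nonabelian, and of no result which prevents it from being solvable.

In this paper we show that $\B(m)$ contains a free group. Concordances are topological and locally flat throughout. As the examples are smooth, the results hold in the smooth category as well.

Let $\eta$ be a curve in the complement of the trivial string link which bounds an embedded disk $\Delta\subset D^2\times I$, and let $J$ be a knot. The \emph{infection} $S(\eta,J)$ is obtained by tying the strands that pass through $\Delta$ into $0$-framed parallel copies of $J$. Equivalently, we replace a tubular neighbourhood $\nu(\eta)$ by the exterior $E_J$, so that the meridian of $J$ becomes the longitude of $\eta$ and the longitude of $J$ becomes the meridian of $\eta$. The degree one map $E_J\to\nu(\eta)$ shows that $S(\eta,J)$ is a boundary string link.

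Let now $m=2$, regard $D^2$ as the unit disk in $\CC$, and take $x_1=0$ and $x_2=1/2$. For $d=1,2$ consider the helix
$$\gamma_d(\tau)=\left(\varrho(\tau)e^{2\pi i d\tau},\ \tfrac14+\tfrac\tau2\right),\qquad 0\le\tau\le1,$$
where $\varrho(0)=\varrho(1)=1/2$ and $0<\varrho(\tau)<1/2$ otherwise. It joins the second strand to itself and turns $d$ times around the first one. Thicken $\gamma_d$ to a thin disk $\Delta_d$ whose projection to $D^2$ is an immersion. Then $\Delta_d$ misses the first strand and meets the second one in two points. Put $\eta_d=\partial\Delta_d$.

\begin{thm}\label{main}
Let $J$ be the twist knot $5_2$. Then $a=S(\eta_1,J)$ and $b=S(\eta_2,J)$ freely generate a free subgroup of $\B(2)$. In particular, for every $m\ge2$ the group $\B(m)$ contains a free group of infinite rank and is not solvable.
\end{thm}

As in \cite{diprisa}, we close up a word in the concordance group, and look for an obstruction which remembers the order of its letters. To treat all words at once we need a new obstruction. We split the signature of each letter according to the conjugacy classes of a finite quotient of the fundamental group of a hypothetical concordance exterior. We then show that the signature of the letters lying between two given ones produces a finer quotient, in which these two can no longer cancel.

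Several ingredients have a long history. Twisted signatures as slicing obstructions go back to \cite{casson_gordon}, towers of $p$-covers were used in \cite{cha}, and covering links in \cite{cochran_orr,cha_kim}. The splitting by conjugacy classes is an elementary analogue of the delocalized invariants of \cite{lott}, and the passage from vanishing cup products to unipotent representations is as in \cite{dwyer}.

\section{Proof of Theorem \ref{main}}\label{proofmain}
Let $T=\mathbb{R}^2/\Z^2$. A \emph{slope} is a primitive vector $s\in\Z^2$, which we also regard as a simple closed curve in $T$. Given a knot $K$, the \emph{block} $B(s,K)$ is the result of infecting $T\times I$ by $K$ along $s\times\{1/2\}$, with the framing induced by $T$. Blocks can be stacked, and $B(s,K)B(s,K')\cong B(s,K\#K')$.

Let $B$ be an oriented $3$-manifold with two boundary components, each identified with $T$. We say that $B$ is \emph{null-cobordant} if the closed manifold obtained by gluing them together bounds a compact oriented topological $4$-manifold $W$ with $H_*(W,T;\Q)=0$. This holds whenever $B$ is rationally homology cobordant to $T\times I$ relative to the boundary.

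Let $\Omega$ be the set of unit complex numbers which are not roots of unity. We call a knot $K$ \emph{active} if its Milnor signature $\sigma_\omega(K)$ is nonzero for some $\omega\in\Omega$ (see \cite{milnor} and Subsection \ref{signatures}). Milnor signatures are additive under connected sum, are unchanged by reversal, and change sign under mirroring. The Alexander polynomial $2t^2-3t+2$ of $5_2$ has two simple roots on the unit circle, and they are not algebraic integers. Hence $\sigma_\omega(5_2)=\pm1$ for some $\omega\in\Omega$.

The heart of the paper is the following result, which is proved in Section \ref{prooftorus}.

\begin{thm}\label{torus}
Let $N\geq1$, let $J_1,\dots,J_N$ be active knots, and let $s_1,\dots,s_N$ be slopes with $s_k\ne\pm s_{k+1}$ for $1\le k<N$. Then $B(s_1,J_1)\cdots B(s_N,J_N)$ is not null-cobordant.
\end{thm}

We pass from string links to the torus by taking branched covers. Say that a string link is \emph{$2$-slice} if it satisfies the definition of being concordant to the trivial string link, with $D^2\times I\times I$ replaced by some $\Z/2$-homology $4$-ball with the same boundary. This property depends only on the concordance class, and the $2$-slice classes form a normal subgroup of $\C(m)$.

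\begin{prop}\label{cover}
Let $S$ be a $2$-slice string link.
\begin{enumerate}
\item Suppose that the first strand of $S$ is $\{0\}\times I$, and take the $8$-fold cyclic cover of $D^2\times I$ branched along it. Then any collection of lifts of the other strands is $2$-slice.
\item Suppose that $S$ has three strands. Take the double cover of $D^2\times I$ branched along $S$, and glue $D^2\times I$ to the preimage of $\partial D^2\times I$. The result is null-cobordant.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X$ be the ambient $4$-manifold of the concordance, and remove from it the disks bounded by the strands along which we branch. The inclusion of the punctured $D^2$ in this complement is a $\Z/2$-homology equivalence. So the covering extends over the complement, and the inclusion lifts to a $\Z/2$-homology equivalence, because the deck group is a $2$-group (see the proof of \cite[Proposition 2.1]{akpr}). After filling the disks back in, the branched cover of $D^2$ includes in the branched cover of $X$ by a $\Z/2$-homology equivalence.

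In (1) the branched cover of $D^2$ is a disk, and the remaining disks of the concordance lift because they are simply connected. In (2) the branched cover of $D^2$ is a torus with one hole, and we cap off the side of the branched cover of $X$ with $D^2\times I\times I$.
\end{proof}

We will prove that no nontrivial word in $a$ and $b$ is $2$-slice. Take the $8$-fold cover branched along the first strand, given by $z\mapsto z^8$. Number the lifts $\ell_k$, $k\in\Z/8$, of the second strand in cyclic order, and keep only $\ell_0,\ell_1,\ell_3$. The disk $\Delta_d$ has eight disjoint lifts, the $k$-th of which meets $\ell_k$ and $\ell_{k+d}$. The only lifts that meet two of the remaining strands are the one with $k=0$ for $d=1$ and the one with $k=1$ for $d=2$. Infection along any other lift either does nothing or ties a local knot in one strand.

Each of the two special lifts projects homeomorphically to $D^2$, so a vertical isotopy makes it horizontal. It becomes a neighbourhood of an embedded arc in $D^2$, which joins $\ell_0$ to $\ell_1$ for $d=1$ and $\ell_1$ to $\ell_3$ for $d=2$. The two arcs meet only in their common endpoint.

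Now apply the construction of Proposition \ref{cover}(2). The preimages of the two arcs are curves $s,s'\subset T$ which meet transversely in one point. The boundary of each horizontal disk lifts to two oppositely oriented parallel copies of the corresponding curve. A local knot contributes a connected sum with its double branched cover. Therefore $a$ and $b$ give rise to
$$B(s,J\#J^r)\,\#\,\Sigma_a\qquad\text{and}\qquad B(s',J\#J^r)\,\#\,\Sigma_b,$$
where $J^r$ is the reverse of $J$ and $\Sigma_a,\Sigma_b$ are rational homology spheres. All these constructions commute with stacking and with reflection.

Suppose that a nontrivial reduced word $w$ in $a$ and $b$ is $2$-slice. After replacing $w$ by $[w,a]$ or $[w,b]$, we may assume that both its exponent sums vanish. By Proposition \ref{cover} we obtain a null-cobordant manifold $B\#\Sigma\#{-\Sigma}$. Here $\Sigma$ is a rational homology sphere, and $B$ is a product of blocks whose slopes alternate between $s$ and $s'$, one for each syllable of $w$. The knot in the block of a syllable with exponent $n\neq0$ has Milnor signatures $\pm2n\,\sigma_\omega(J)$, so it is active. Since $\Sigma\#{-\Sigma}$ bounds a rational homology ball, $B$ itself is null-cobordant, which contradicts Theorem \ref{torus}.

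Thus $a$ and $b$ generate a free group of rank two, whose commutator subgroup is free of infinite rank. Finally, adding trivial strands defines a homomorphism $\B(2)\to\B(m)$, which is injective because it is undone by deleting them. This proves Theorem \ref{main}.\hfill$\square$

\section{Proof of Theorem \ref{torus}}\label{prooftorus}
Put $B_k=B(s_k,J_k)$. Reversing some of the knots, we may assume that any two of the slopes are either equal or linearly independent. Let $M$ be obtained from $B_1\cdots B_N$ by gluing its two ends, and let $T_{k-1}$ and $T_k$ be the ends of $B_k$, so that $T_0=T_N$. Suppose for a contradiction that $M=\partial W$ with $H_*(W,T_0;\Q)=0$.

Write $B_k=C_k\cup E_k$, where $E_k$ is the exterior of $J_k$ and $C_k$ is the product of a pair of pants with a circle. The circle fibre of $C_k$ is freely homotopic to the meridian $\mu_k$ of $E_k$, and to the curve $s_k$ in $T_{k-1}$ and in $T_k$. Let $\pi=\pi_1(W)$, and let
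$$\theta\colon\pi\longrightarrow H=H_1(W;\Z)/\text{torsion}\cong\Z^2$$
be the projection. The group $H_1(T_0;\Z)$ is a subgroup of finite index in $H$, so we can regard slopes as elements of $H$. For $g\in\pi_1(E_k)$ we have $\theta(g)=\deg(g)s_k$, where $\deg\colon\pi_1(E_k)\to\Z$ is the abelianization.

\subsection{Admissible quotients}
Let $V$ be a finite dimensional representation of $\pi$ over a field $\FF$, and let $\FF(H)$ be the field of fractions of $\FF[H]$. We say that $V$ is \emph{acyclic} on $X\subset W$ if $H_*(X;V\otimes\FF(H))=0$. As compact manifolds have the homotopy type of finite complexes, this amounts to the nonvanishing of certain minors of matrices over $\FF[H]$. An epimorphism $f\colon\pi\to Q$ to a finite group is \emph{admissible} if the regular representation $\CC[Q]$ is acyclic on $W$.

\begin{lemma}\label{admissible}
The trivial quotient of $\pi$ is admissible. Moreover, if $f\colon\pi\to Q$ is admissible, then the following hold.
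\begin{enumerate}
\item Every complex representation of $Q$ is acyclic on $W$ and on each $E_k$.
\item For all but finitely many primes $q$, an epimorphism $f'\colon\pi\to Q'$ to a finite group is admissible provided that $f'(\ker f\cap\theta^{-1}(nH))$ is a $q$-group for some $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $C_*(W,T_0;\CC[H])$ becomes exact after applying the augmentation, so it is exact over $\CC(H)$. Since also $H_*(T_0;\CC(H))=0$, the trivial quotient is admissible.

(1) Irreducible representations of $Q$ are summands of $\CC[Q]$, so all representations of $Q$ are acyclic on $W$. By Poincar\'e duality they are acyclic on $M$. They are acyclic on $C_k$ and on its boundary tori, because $\theta$ is nonzero on the circle fibre. The Mayer--Vietoris sequence gives the claim for $E_k$.

(2) The minors which express the acyclicity of $\CC[Q]$ lie in $\Z[H]$. So for all but finitely many $q$ the representation $\overline{\FF}_q[Q]$ is acyclic on $W$ and $q\nmid|Q|$. Then every simple $\overline{\FF}_q[Q]$-module $S$ is acyclic on $W$. So is $S\otimes\chi$ for every character $\chi\colon H\to\overline{\FF}_q^{\times}$, since twisting by $\chi$ amounts to an automorphism of the field $\overline{\FF}_q(H)$.

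A normal $q$-subgroup acts trivially on simple modules in characteristic $q$. Hence every simple $\overline{\FF}_q[Q']$-module factors through the image of $\pi$ in $Q\times H/nH$. It is therefore a composition factor of some $S\otimes\chi$, and thus equal to it, because $S\otimes\chi$ is simple over $\pi$. It follows that $\overline{\FF}_q[Q']$ is acyclic on $W$. Minors over $\Z[H]$ which are nonzero modulo $q$ are nonzero, so $f'$ is admissible.
\end{proof}

\subsection{Milnor signatures}\label{signatures}
Let $X$ be a compact oriented $n$-manifold, let $p\colon\pi_1(X)\to\Z$ be a homomorphism, and let $\wt X$ be the associated $\Z$-cover, which may be disconnected. Let $V$ be a unitary representation of $\pi_1(X)$ with finite image. Then $H^*(\wt X;V)=H^*(X;V\otimes\Phi)$, where $\Phi$ is the space of all functions $\Z\to\CC$. We choose the generator $t$ of the deck group so that replacing $V$ by $V\otimes\zeta^p$ multiplies the eigenvalues of $t$ by $\zeta$. A subscript $\omega$ denotes the generalized $\omega$-eigenspace of $t$.

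The space $H^*(\wt X;V)$ is finite dimensional exactly when $H^*(X;V\otimes\CC(t))=0$. In this case Milnor's duality theorem \cite{milnor} gives perfect $t$-invariant pairings
$$H^k(\wt X;V)\times H^{n-1-k}(\wt X,\partial\wt X;\overline V)\longrightarrow\CC,\qquad(\alpha,\beta)\longmapsto\langle\alpha\cup\beta,[F]\rangle,$$
where $F$ is a lift of a hypersurface dual to $p$. The theorem holds for local coefficients and topological manifolds with the same proof: finite dimensionality gives $H^k(\wt X;V)\cong H_c^{k+1}(\wt X;V)$, and one applies Poincar\'e duality in $\wt X$.

We also need the following observation. Let $X$ be the product of a compact manifold with a circle, and let $g$ be the class of the circle.
\begin{itemize}
\item[(A)] If $p(g)\ne0$, then $H^*(\wt X;V)$ is finite dimensional and $t^{p(g)}$ acts on it through the action of $g$ on $V$. So all eigenvalues of $t$ are roots of unity.
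\item[(B)] If $p(g)=0$ and $g$ fixes no nonzero vector of $V$, then $H^*(\wt X;V)=0$.
\end{itemize}

Now take $X=E_k$ and $p=\deg$, and assume that $H^*(\wt E_k;V)$ is finite dimensional. For $\omega\in\Omega$ we have $H^*(\partial\wt E_k;V)_\omega=0$ by (A). Therefore
$$h(\alpha,\beta)=\sqrt{-1}\,\langle\alpha\cup\overline\beta,[F]\rangle$$
is a nondegenerate Hermitian form on $H^1(\wt E_k;V)_\omega\cong H^1(\wt E_k,\partial\wt E_k;V)_\omega$. Denote its signature by $\sigma_\omega(E_k;V)$. It depends only on the isomorphism class of $V$, is additive in $V$, vanishes for all but finitely many $\omega$, and satisfies
\begin{equation}\label{twist}
\sigma_{\zeta\omega}(E_k;V\otimes\zeta^{\deg})=\sigma_\omega(E_k;V)
\end{equation}
for every root of unity $\zeta$. By Lemma \ref{admissible}(1) it is defined whenever $V$ is a representation of an admissible quotient.

For the trivial representation we recover, up to sign, the Milnor signatures of $J_k$. Since $J_k$ is active, a Vandermonde determinant shows that there is an integer $d_k\geq1$ such that
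\begin{equation}\label{dk}
\sum_{\omega\in\Omega}\omega^{d_k}\sigma_\omega(E_k;\CC)\ne0.
\end{equation}
Put $e=\max_k d_k$. Given two indices $j\ne j'$ with $s_j=s_{j'}$, we say that $f\colon\pi\to Q$ \emph{separates} them if $f(g)$ and $f(g')$ are not conjugate in $Q$ whenever
$$g\in\pi_1(E_j),\qquad g'\in\pi_1(E_{j'}),\qquad 1\le\deg g=\deg g'\le e.$$
This does not depend on the choice of base paths, and it is inherited by every finer quotient of $\pi$.

\subsection{Separated blocks do not cancel}
\begin{lemma}\label{local}
Let $f\colon\pi\to Q$ be admissible, and let $\I$ be a nonempty set of indices which have the same slope and are pairwise separated by $f$. Then there are a representation $V_0$ of $Q$ and $\omega_0\in\Omega$ such that $\sum_{k\in\I}\sigma_{\omega_0}(E_k;V_0)\ne0$.
\end{lemma}
\begin{proof}
Fix $i\in\I$, and put $d=d_i$ and $n=|Q|$. For $k\in\I$ let $Q_k$ be the image of $(f,\deg)\colon\pi_1(E_k)\to Q\times\Z/n$. Every irreducible representation of $Q_k$ is a summand of some $V\otimes\zeta^{\deg}$, with $V$ a representation of $Q$ and $\zeta^n=1$, so its signatures are defined. Let $\Theta_k$ be the linear functional on the class functions of $Q_k$ which sends the character of a representation $V$ to $\sum_{\omega\in\Omega}\omega^d\sigma_\omega(E_k;V)$.

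By \eqref{twist} we have $\Theta_k(\varphi\,\zeta^{\deg})=\zeta^d\,\Theta_k(\varphi)$ whenever $\zeta^n=1$. Hence
$$\Theta_k(\varphi)=\Theta_k\Big(\varphi\cdot\frac1n\sum_{\zeta^n=1}\zeta^{\deg-d}\Big).$$
So $\Theta_k(\varphi)$ depends only on the values of $\varphi$ on the elements whose degree is $d$ modulo $n$. As $f(\mu_k)^n=1$, each of these is the image of an element of $\pi_1(E_k)$ of degree exactly $d$.

Let $\varphi$ be the indicator function of the union of the conjugacy classes of $Q$ which contain the image of an element of $\pi_1(E_i)$ of degree $d$. Then $\Theta_i(\varphi)=\Theta_i(1)\ne0$ by \eqref{dk}, while $\Theta_k(\varphi)=0$ for $k\ne i$ by separation. Since $\varphi$ is a linear combination of characters of $Q$, the sum $\sum_{k\in\I}\Theta_k$ is nonzero on the character of some representation $V_0$ of $Q$.
\end{proof}

Next we turn this signature into cohomology classes on $W$. Let $p,r$ be a basis of $\Hom(H,\Z)$, and put $p_k=p(s_k)$ and $r_k=r(s_k)$. From now on, tildes refer to the cover defined by $p$. Let $Y\subset M$ be the union of all the $C_k$ and of those $E_k$ for which $p_k=0$. Note that $Y$ is connected.

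Suppose that $H^*(\wt M;V)$ and $H^*(\wt Y;V)$ are finite dimensional, and that $H^*(\wt Y;V)_\omega=0$ for some $\omega\in\Omega$. By excision,
$$H^1(\wt M;V)_\omega=\bigoplus_{p_k\ne0}H^1(\wt E_k,\partial\wt E_k;V)_\omega,$$
and the form $h$ of $M$ is the orthogonal sum of the forms $h_k$ of the $E_k$. We set $h_k=0$ if $p_k=0$, and we evaluate these forms on classes of $\wt W$ by restriction.

\begin{lemma}\label{classes}
Let $f\colon\pi\to Q$ be admissible, and let $\I$ be a set of indices, any two of which with the same slope are separated by $f$. Suppose that $p_i\ne0$ for some $i\in\I$. Then there are a representation $V_0$ of $Q$, a root of unity $\xi$ and $\omega\in\Omega$ such that $V=V_0\otimes\xi^r$ has the following properties.
\begin{enumerate}
\item The spaces $H^*(\wt W;V)$, $H^*(\wt M;V)$ and $H^*(\wt Y;V)$ are finite dimensional, and $H^*(\wt Y;V)_\omega=0$.
\item If $p_k=0$, then no $g\in\pi_1(E_k)$ with $1\le\deg g\le e$ fixes a nonzero vector of $V$.
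\item There are $\alpha,\beta\in H^1(\wt W;V)_\omega$ such that
$$\sum_{k\in\I}h_k(\alpha,\beta)\ne0\qquad\text{and}\qquad\sum_{k=1}^Nh_k(\alpha,\beta)=0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\I'$ be the set of $k\in\I$ with $s_k=s_i$. Apply Lemma \ref{local} to $\I'$ to obtain $V_0$ and $\omega_0$. Given a root of unity $\xi$, choose $\omega\in\Omega$ with $\omega^{p_i}\xi^{-r_i}=\omega_0$. We show that all but finitely many $\xi$ work.

A nonzero Laurent polynomial in two variables remains nonzero for all but finitely many values of one of them. So by Lemma \ref{admissible}(1), for all but finitely many $\xi$ the space $H^*(\wt W;V)$ is finite dimensional, and $H^*(\wt E_k;V)=0$ whenever $p_k=0$. By duality $H^*(\wt M;V)$ is then finite dimensional too. If $p_k=0$ then $r_k\ne0$, so (2) holds as soon as $\xi^{d\,r_k|Q|}\ne1$ for $1\le d\le e$. Now (1) follows from (A), (B) and the Mayer--Vietoris sequence.

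Suppose that $p_k\ne0$, and put $\omega_k=\omega^{p_k}\xi^{-r_k}$. The space $\wt E_k$ consists of $|p_k|$ copies of the usual infinite cyclic cover of $E_k$. They are permuted cyclically by $t$, and $t^{p_k}$ acts on each of them as the usual generator. Restriction to one copy identifies $H^1(\wt E_k;V)_\omega$ with the space on which $\sigma_{\omega_k}(E_k;V_0)$ is defined. All the copies contribute the same form. Indeed, the contribution of the $l$-th copy to $h_k(\alpha,\beta)$ is a polynomial function of $l$, because $\alpha$ and $\beta$ are generalized eigenvectors and $|\omega|=1$, and it is also periodic in $l$. Hence
$$\operatorname{sign}h_k=\operatorname{sgn}(p_k)\,\sigma_{\omega_k}(E_k;V_0).$$

If $k\in\I'$ then $\omega_k=\omega_0$. If $k\in\I\setminus\I'$ and $p_k\neq0$, then
$$\omega_k^{p_i}\,\omega_0^{-p_k}=\xi^{\,p_kr_i-p_ir_k},$$
and the exponent is nonzero because $s_i$ and $s_k$ are independent. Only finitely many values of $\omega_k$ give a nonzero signature. So, after excluding finitely many more $\xi$, the form $h_\I=\bigoplus_{k\in\I}h_k$ has nonzero signature.

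By Milnor duality for $W$ and the exact sequence of the pair $(\wt W,\wt M)$, the image $L$ of $H^1(\wt W;V)_\omega$ in $H^1(\wt M;V)_\omega$ is its own orthogonal complement. This gives the second equation in (3) for all $\alpha$ and $\beta$. Let $A$ be the summand on which $h_\I$ is defined, and let $L'$ be the projection of $L$ to $A$. The orthogonal complement of $L'$ in $A$ is $L\cap A$, which is contained in $L'$. If $h_\I$ vanished on $L'$, then $L'$ would be its own orthogonal complement in $A$, and $h_\I$ would have signature zero. This proves (3).
\end{proof}

\subsection{Separating two blocks}
\begin{lemma}\label{separate}
Let $j<j'$ be indices with $s_j=s_{j'}$. Let $f\colon\pi\to Q$ be an admissible quotient which separates any two indices with the same slope lying strictly between $j$ and $j'$. Then $f$ factors through an admissible quotient which separates $j$ and $j'$.
\end{lemma}
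\begin{proof}
Put $s=s_j$ and $\I=\{j+1,\dots,j'-1\}$, and choose the basis $p,r$ so that $p(s)=0$. Since $s_{j+1}\ne\pm s_j$, we have $j+1\in\I$ and $p_{j+1}\ne0$. Let $V=V_0\otimes\xi^r$, $\omega$, $\alpha$ and $\beta$ be given by Lemma \ref{classes}. Note that $E_j$ and $E_{j'}$ are contained in $Y$. We take the base point and all base paths in $Y$.

\smallskip
\emph{Step 1: an affine action of $\pi$.}
Choose $l$ such that $(t-\omega)^l$ annihilates $\alpha$ and $\beta$. Let $P\subset\Phi$ be the kernel of $(t-\omega)^l$, and let $Z\subset\Phi$ be the kernel of $(t-1)^{2l-1}$. Thus $Z$ consists of the polynomial functions of degree at most $2l-2$, and $P\cdot\overline P\subset Z$. Put $U=V\otimes P$. The inner product of $V$ and the multiplication of functions give a $\pi$-equivariant bilinear map $\overline U\times U\to Z$, which we denote by a dot.

The operator $(t-\omega)^l$ is surjective on $\Phi$. The resulting long exact sequences show that $\alpha$ and $\beta$ come from $H^1(W;U)$ and, by Lemma \ref{classes}(1), that $H^*(Y;U)=0$. So we can represent $\alpha$ and $\overline\beta$ by singular cocycles $u$ and $v$ on $W$, with values in $U$ and $\overline U$, which vanish on $Y$.

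Then $v\cup u$ is a cocycle with values in $Z$ which vanishes on $T_0$. The module $Z$ has a filtration with trivial quotients, and $H^*(W,T_0;\CC)=0$. Hence $H^2(W,T_0;Z)=0$, and there is a $1$-cochain $z$ on $W$, with values in $Z$, such that
$$\delta z=-\,v\cup u.$$
Evaluating on based loops, we obtain crossed homomorphisms $u$ and $v$ on $\pi$, and a function $z\colon\pi\to Z$ with
$$z(gg')=z(g)+g\,z(g')+v(g)\cdot g\,u(g').$$
These identities say that
$$\rho(g)(x,y)=\big(gx+v(g)\cdot gy+z(g),\ gy+u(g)\big)$$
defines an affine action $\rho$ of $\pi$ on $Z\times U$.

\smallskip
\emph{Step 2: the action on $E_j$ and $E_{j'}$.}
On $Y$ the cochains $u$ and $v$ vanish and $z$ is a cocycle. Let $k\in\{j,j'\}$, and put $c_k=z(\mu_k)\in Z$. The element $\mu_k$ acts trivially on $Z$, and it commutes with some $g\in\pi_1(C_k)$ with $p(g)\ne0$. The cocycle identity gives $gc_k=c_k$. So the polynomial $c_k$ is periodic, and hence constant.

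The group $\pi_1(E_k)$ acts trivially on $Z$, so $z$ restricts to a homomorphism on it. Therefore
\begin{equation}\label{action}
\rho(g)(x,y)=(x+\deg(g)\,c_k,\ gy)\qquad\text{for }g\in\pi_1(E_k).
\end{equation}

We claim that $c_j\ne c_{j'}$. Represent $p$ by a map $M\to S^1$ which is linear on each of the tori $T_0,\dots,T_{N-1}$. Let $F$ be the part of a regular level set which lies in $B_{j+1}\cup\dots\cup B_{j'-1}$, lifted to $\wt M$. Let $\kappa\geq1$ be the index of $p(H_1(T_0))$ in $\Z$. Up to an overall sign, $\partial F$ consists of $\kappa$ lifts of $s\subset T_{j'-1}$ and of $\kappa$ lifts of $-s\subset T_j$.

Regard $u$, $v$ and $z$ as cochains on $\wt W$. The values of the function $c_j$ are the values of $z$ on the lifts of $\mu_j$. As $c_j$ is constant, $z$ takes the value $c_j$ on every lift of $s\subset T_j$. In the same way it takes the value $c_{j'}$ on every lift of $s\subset T_{j'-1}$. Hence
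$$\sum_{k\in\I}h_k(\alpha,\beta)=-\sqrt{-1}\,\langle v\cup u,[F]\rangle=\sqrt{-1}\,\langle z,\partial F\rangle=\pm\sqrt{-1}\,\kappa\,(c_{j'}-c_j).$$
The left-hand side is nonzero by Lemma \ref{classes}(3), which proves the claim.

\smallskip
\emph{Step 3: a finite quotient.}
Choose bases of $P$ and $Z$ in which $t$ is triangular, that of $Z$ beginning with the constant function $1$, and choose a basis of $V_0$. Since $\pi$ is finitely generated, $\rho$ is defined over a finitely generated subring $R\subset\CC$ which contains $\omega^{\pm1}$ and $\xi^{\pm1}$. Enlarge $R$ so that the following nonzero numbers become units:
\begin{itemize}
\item the finitely many primes excluded in Lemma \ref{admissible}(2);
\item the numbers $d\,(c_j-c_{j'})$ for $1\le d\le e$;
\item the determinants of $g-1$ on $U$, for $g$ in $\pi_1(E_j)$ or $\pi_1(E_{j'})$ with $1\le\deg g\le e$.
\end{itemize}
These determinants are nonzero by Lemma \ref{classes}(2), since such a $g$ acts trivially on $P$. They take finitely many values, since $V$ has finite image.

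Let $\FF$ be the quotient of $R$ by a maximal ideal. It is a finite field, say of characteristic $q$. Let $\rho_\FF$ be the reduction of $\rho$, and let $f'=(f,\rho_\FF)$, regarded as an epimorphism onto its image. Put $n=|\FF|-1$. If $g\in\ker f\cap\theta^{-1}(nH)$, then $g$ acts trivially on $V_0$ and $\omega^{p(g)}=\xi^{r(g)}=1$ in $\FF$, so $\rho_\FF(g)$ is unipotent. Thus $f'(\ker f\cap\theta^{-1}(nH))$ is a $q$-group, and $f'$ is admissible by Lemma \ref{admissible}(2).

It remains to check that $f'$ separates $j$ and $j'$. Let $g\in\pi_1(E_j)$ and $g'\in\pi_1(E_{j'})$ have the same degree $d$, with $1\le d\le e$. Suppose that $\rho_\FF(\gamma g\gamma^{-1})=\rho_\FF(g')$ for some $\gamma\in\pi$. We work over $\FF$. The action permutes the fibres $Z\times\{y\}$. Since $g-1$ and $g'-1$ are invertible on $U$, formula \eqref{action} shows that $Z\times\{0\}$ is the only fibre preserved by $g$, and the only one preserved by $g'$. So $\gamma$ preserves it as well, and acts on it by $x\mapsto\gamma x+z(\gamma)$.

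On this fibre $g$ and $g'$ are the translations by $d\,c_j$ and $d\,c_{j'}$. It follows that $d\,c_{j'}=\gamma(d\,c_j)=d\,c_j$, because $\pi$ fixes the constant functions. This is impossible, since $d\,(c_j-c_{j'})$ is a unit of $R$.
\end{proof}

We can now conclude. List the pairs $j<j'$ with $s_j=s_{j'}$ in order of increasing $j'-j$. Start from the trivial quotient of $\pi$, and apply Lemma \ref{separate} to these pairs one after the other. Its hypothesis holds at each step, because the pairs lying strictly between $j$ and $j'$ come earlier in the list. We end with an admissible quotient which separates any two indices with the same slope.

Choose $p$ with $p_1\ne0$, and apply Lemma \ref{classes} to $\I=\{1,\dots,N\}$. The two conditions in (3) then contradict each other. This proves Theorem \ref{torus}.\hfill$\square$

\section{Further remarks}
\subsection{The solvable filtration}
The free group of Theorem \ref{main} can be pushed arbitrarily deep into the filtration of Cochran, Orr and Teichner. We use the following fact \cite{cot2,harvey}. Infect the trivial string link by knots with zero Arf invariant, along curves which bound disjoint disks in $D^2\times I$ and lie in the $n$-th derived subgroup $\Pi_m^{(n)}$. Then the result is $n$-solvable.

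\begin{thm}\label{deep}
For all $m\ge2$ and $n\ge0$, the classes of $n$-solvable boundary string links contain a free subgroup of $\B(m)$ of infinite rank.
\end{thm}
\begin{proof}
It is enough to find a free group of rank two for $m=2$. Say that a $2$-string link has \emph{depth} $n$ if it is obtained from the trivial one by infections with $5_2$ or its mirror image, along curves in $\Pi_2^{(n)}$ which bound disjoint disks missing the first strand. This property is preserved by products and inverses. It implies $n$-solvability, since $5_2$ has zero Arf invariant.

We show by induction that there are $g_1,g_2$ of depth $n$ such that no nontrivial word in them is $2$-slice. For $n=0$ this was proved in Section \ref{proofmain}. For the inductive step, first replace $g_1$ and $g_2$ by two commutators which do not commute in the free group that they generate. Then each of their strands is slice, because $\C(1)$ is abelian.

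Take a helix as in Section \ref{intro} which turns four times around the first strand, and which touches the second strand exactly after $0$, $1$, $2$ and $4$ turns. Thicken it to a thin disk $\Delta$ as before, but add a half twist between the first two of these points and another between the last two. Let $\Delta'$ and $\Delta''$ be disjoint subdisks containing the first two and the last two points respectively. The second strand crosses each of them twice, in opposite directions.

Identify a thickening of $\Delta$ with $D^2\times I$, so that $\Delta'\times I$ and $\Delta''\times I$ correspond to neighbourhoods of the two trivial strands. This embeds the exterior of the trivial string link in itself. The embedding sends $\Pi_2$ into $\Pi_2^{(1)}$, since $\partial\Delta'$ and $\partial\Delta''$ are null-homologous. If $S$ has depth $n$, let $\D(S)$ be obtained by performing the same infections along the images of the curves. Then $\D(S)$ has depth $n+1$.

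Let $\Psi$ be the operation of taking the $8$-fold cover branched along the first strand and keeping only $\ell_1$ and $\ell_2$. The $k$-th lift of $\Delta'$ meets $\ell_k$ and $\ell_{k+1}$, and that of $\Delta''$ meets $\ell_{k+2}$ and $\ell_{k+4}$. Only for $k=0$ do both of them meet the remaining strands. The corresponding lift of $\Delta$ can be made horizontal, and it contributes a copy of $S$ to $\Psi(\D(S))$, for a suitable choice of the identification above. Every other lift inserts at most $0$-framed parallel copies of a single strand of $S$. If the strands of $S$ are slice, this does not affect the concordance class.

Hence $\Psi$ sends a word in $\D(g_1)$ and $\D(g_2)$ to a string link concordant to the same word in $g_1$ and $g_2$. By Proposition \ref{cover}(1), no nontrivial word in $\D(g_1)$ and $\D(g_2)$ is $2$-slice.
\end{proof}

\subsection{Free products}
Let $\mathcal K$ be a subgroup of the knot concordance group whose nontrivial elements are all active. For instance, $\mathcal K$ can be the free abelian group of infinite rank generated by the twist knots with Alexander polynomials $nt^2-(2n-1)t+n$, for $n\ge2$. For each slope $s$, the map $K\mapsto B(s,K)$ is a homomorphism from $\mathcal K$ to the homology cobordism group of homology cylinders over the torus. Davis and Ray \cite{davis_ray} use this last group to study satellite operators of winding number one.

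Theorem \ref{torus} says that these homomorphisms, one for each slope up to sign, combine to an embedding of the free product of infinitely many copies of $\mathcal K$. Under the double branched cover, slopes up to sign correspond to isotopy classes of simple closed curves in $D^2\setminus\{x_1,x_2,x_3\}$ which enclose exactly two punctures. So by Proposition \ref{cover}(2), infection along these curves embeds the same free product in $\B(3)$.

Our argument uses the condition $\omega\in\Omega$ to discard the Seifert fibred pieces of $M$. It therefore does not cover knots whose Milnor signatures are concentrated at roots of unity, such as torus knots. We also do not know whether these free products act faithfully on concordance classes of knots in homology spheres.

\subsection{Strongly invertible knots}
The smooth equivariant concordance group of strongly invertible knots maps onto the group of smooth concordance classes of $2$-string links with unknotted first strand and linking number zero \cite{diprisa_framba}. The string links $a$ and $b$ are of this kind. Any lifts of them freely generate a free group, on which all the Milnor invariants used in \cite{diprisa_framba} vanish.

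\end{document}
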